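\documentclass{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newcommand{\alb}{\mathsf{X}}
\newcommand{\xs}{\alb^*}
\newcommand{\xmo}{\alb^{-\omega}}
\newcommand{\nuke}{\mathcal{N}}
\newcommand{\lims}{\mathcal{J}_G}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\gbf}{\mathbf{g}}
\newcommand{\sbf}{\mathbf{s}}
\DeclareMathOperator{\cdim}{ARdim}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Liouville property and conformal dimension]{Liouville property and conformal dimension:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
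Matte Bon, Nekrashevych and Zheng proved that if the limit space of a finitely generated contracting self-similar group has Ahlfors-regular conformal dimension $\alpha<2$, then symmetric random walks with a finite moment of order greater than $\alpha$ are Liouville, so that the group is amenable. We give a short proof of this theorem and of its refinement in terms of the critical exponent. Contracting models, traverses and capacities are replaced by a compactness lemma and an inequality bounding the asymptotic entropy by the energy of a single function.
\end{abstract}

\maketitle

\section{Introduction}

The conformal dimension of a metric space, which goes back to P.~Pansu \cite{pansu}, measures how far its Hausdorff dimension can be lowered by a quasisymmetric change of metric. P.~Ha\"{\i}ssinsky and K.~Pilgrim \cite{HP} studied it for limit spaces of contracting self-similar groups. These spaces include the Julia sets of sub-hyperbolic rational functions, the groups being the iterated monodromy groups \cite{nek:book}.

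Random walks have been used to prove amenability of such groups since the work of L.~Bartholdi and B.~Vir\'ag on the Basilica group \cite{BV}; see \cite{kai,BKN,AAV,AAMV} for its extensions to automata of bounded and linear activity. N.~Matte Bon, V.~Nekrashevych and T.~Zheng connected the two subjects by the following result.

\begin{thm}[{\cite[Theorem 1.1]{MNZ}}]\label{t-main}
Let $G$ be a finitely generated contracting self-similar group whose limit space has Ahlfors-regular conformal dimension $\alpha<2$. If $\beta>\alpha$, then every symmetric probability measure on $G$ with finite $\beta$-moment is Liouville. In particular, $G$ is amenable.
\end{thm}

It applies, for instance, to the iterated monodromy group of any sub-hyperbolic rational function whose Julia set is not the whole sphere \cite[\S6.2]{MNZ}. The purpose of this note is to give a simpler proof.

\subsection*{Critical exponent and moment conditions}
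The moment condition can be sharpened using the \emph{critical exponent} $p_c(G)$, defined in Section~\ref{s-contraction}. Let $\mathrm{Cr}_{\mathrm{Liouv}}(G)$ be the infimum of those $p>0$ for which all symmetric measures with finite $p$-moment are Liouville. We also reprove the sharper statement.

\begin{thm}[{\cite[Theorem 1.3]{MNZ}}]\label{t-ineq}
Under the assumptions of Theorem~\ref{t-main},
\[\mathrm{Cr}_{\mathrm{Liouv}}(G)\le p_c(G)\le\alpha.\]
\end{thm}

\subsection*{Further background and comparison with previous work}
The proof in \cite{MNZ} starts from the fact that the limit space has topological dimension one. The theory of contracting models \cite{nek:models,nek:dimension} then provides a graph on which $G$ acts. Lengths of sections are bounded by numbers of traverses of its edges, and traverses are counted using capacities. Measures of infinite support require a further analysis of long jumps, based on the inequality $p_c\le\alpha$. None of these steps is needed in our proof of Theorem~\ref{t-main}. From the literature we use only the basic properties of the limit space, the entropy criterion, and the fact that the Liouville property implies amenability.

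Several ideas are nevertheless inherited from \cite{MNZ}: estimating entropy through the sections at a deep level, the packing argument of Lemma~\ref{l-packing}, and Lemma~\ref{l-portrait} on portraits. The pseudometric of \S\ref{s-metric} is a symbolic variant of a metric used in \cite[\S4.2]{MNZ} to prove $p_c\le\alpha$. More recently, Nekrashevych \cite{nek:conf} characterized the conformal dimension by the modulus of the paths in Schreier graphs whose product of sections lies outside the nucleus. Our Lemmas~\ref{l-local} and~\ref{l-packing} correspond to one direction of that characterization.

The main new step is Proposition~\ref{p-entropy}, whose method has classical sources. The comparison of the growth of a first moment with that of entropy is J.~Nash's \cite{nash}, and the cancellation of drift by time reversal is in the spirit of \cite{LZ}. For groups, speed is bounded in terms of entropy in \cite{var,carne,EK,GMM}, and entropy in terms of speed in \cite{gui}. A bound on entropy by an energy, for affine actions on Hilbert spaces, appears in \cite[\S10]{MV}. We apply the method to V.~Kaimanovich's random walk with internal degrees of freedom \cite{kai}.

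\subsection*{Outline of the proof}
The group acts on $\alb^n\times G$, where $\alb^n$ is the $n$th level of the tree and the second coordinate records sections. Start one particle above each vertex and move them all by the same random walk. Let $H_t$ be the entropy of their mean distribution at time $t$. For a function $\phi\ge0$ with $\sum e^{-\phi}<\infty$, let $M_t$ be its integral against this distribution, and let $\Ecal$ be its energy. Then
\[H_t\le M_t+O(1)\qquad\text{and}\qquad M_t+M_{t+1}\le H_t+3\Ecal t+O(1).\]
Hence the asymptotic entropy is at most $3\Ecal$. We take for $\phi$ a multiple of the distance to a basepoint, measuring steps by their size in the limit space. By compactness, $\phi$ grows linearly in the $G$-coordinate, uniformly in $n$. If $\alpha<2$, its energy tends to $0$ as $n\to\infty$.

\subsection*{Organisation of the article}
Section~\ref{s-groups} constructs the distance, and Section~\ref{s-conformal} estimates it using the conformal dimension. Section~\ref{s-contraction} deals with $p_c$ and is needed only for Theorem~\ref{t-ineq}. Section~\ref{s-walk} contains the entropy inequality and the proofs of both theorems.

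\section{Self-similar groups and their limit spaces}\label{s-groups}

\subsection{Basic definitions}
Let $\xs$ be the tree of words over a finite alphabet $\alb$. A group $G$ of automorphisms of $\xs$ is \emph{self-similar} if for all $g\in G$ and $v\in\xs$ the \emph{section} $g|_v$, defined by $g(vw)=g(v)g|_v(w)$, belongs to $G$. Sections satisfy
\[g|_{uv}=(g|_u)|_v,\qquad (gh)|_v=g|_{h(v)}\,h|_v.\]
An element is determined by its permutation of $\alb^n$ and its sections at level $n$. In the language of bisets, we have chosen a basis and the action is faithful. (Faithfulness is implicit in \cite{MNZ}, and is necessary: consider a free group acting trivially, with trivial sections.)

The group is \emph{contracting} if there is a finite set $\nuke\subset G$ containing all sufficiently deep sections of each element. The smallest such set is the \emph{nucleus}. From now on $G$ is finitely generated and contracting. Both theorems are trivial for finite groups (where $p_c=0$ by convention), so we assume that $G$ is infinite.

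Take a finite symmetric generating set containing $\nuke\cup\{1\}$, and let $S$ be the set of all sections of its elements. Then $S$ is finite, symmetric, and closed under taking sections. Let $l(g)$ be the least $k\ge1$ with $g\in S^k$; this is the word length, except that $l(1)=1$. We have $l(g|_v)\le l(g)$.

\subsection{The limit space}
For $x=\ldots x_2x_1\in\xmo$ write $x_{[k]}=x_k\ldots x_1$. For $x,y\in\xmo$ and $k\ge0$, put
\[S_k(x,y)=\{\,s|_{x_{[k]}}\colon s\in S,\ s(x_{[k]})=y_{[k]}\,\}.\]
Since $S$ is symmetric and closed under sections,
\[S_k(y,x)=S_k(x,y)^{-1},\qquad S=S_0(x,y)\supset S_1(x,y)\supset\cdots.\]
Declare $x$ and $y$ equivalent if all the sets $S_k(x,y)$ are non-empty. This is an equivalence relation, and the quotient of $\xmo$ is a compact metrizable space $\lims$, the \emph{limit space} \cite[Chapter 3]{nek:book}. Let $\pi\colon\xmo\to\lims$ be the projection. The closed sets $\pi(\xmo v)$, $v\in\alb^k$, are the \emph{tiles} of level $k$. Let $\ell(\xi,\zeta)$ be the supremum of those $k$ for which $S_k(x,y)\ne\varnothing$ for some $x\in\pi^{-1}(\xi)$ and $y\in\pi^{-1}(\zeta)$.

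The usual definitions have $\nuke$ in place of $S$. They give the same space, and change $\ell$ by at most $k_0$, where $k_0$ is a level at which all sections of $S$ lie in $\nuke$. Indeed, if an element of $S$ maps $x_{[k+k_0]}$ to $y_{[k+k_0]}$, then an element of $\nuke$ maps $x_{[k]}$ to $y_{[k]}$.

Let $d$ be a metric inducing the topology of $\lims$. We abbreviate $d(\pi(x),\pi(y))$ to $d(x,y)$. The next lemma says that a chain confined to a small ball produces a short section, however long the chain is.

\begin{lem}\label{l-local}
There exist $m\ge0$ and $\delta>0$ with the following property. If $x^0,\ldots,x^r\in\xmo$ satisfy $d(x^0,x^i)<\delta$ and $b_i\in S_m(x^{i-1},x^i)$ for $1\le i\le r$, then $b_r\cdots b_1\in S$.
\end{lem}

\begin{proof}
Fix $\xi\in\lims$. The fibre $\pi^{-1}(\xi)$ is finite, since for each $k$ its elements have at most $|S|$ different suffixes of length $k$. So we can choose $k=k(\xi)$ such that $S_j(y,y')=S_k(y,y')$ for all $j\ge k$ and $y,y'\in\pi^{-1}(\xi)$. Removing from $\lims$ the tiles of level $k$ that miss $\xi$ leaves an open neighbourhood $U_\xi$ of $\xi$.

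Suppose that all $\pi(x^i)$ lie in $U_\xi$ and that $b_i\in S_k(x^{i-1},x^i)$. The tile of the word $x^i_{[k]}$ contains $\xi$, so there is $y^i\in\pi^{-1}(\xi)$ with $y^i_{[k]}=x^i_{[k]}$. Then $b_i\in S_j(y^{i-1},y^i)$ for every $j\ge k$. By the product rule, $b_r\cdots b_1$ is a section at level $j$ of an element of the finite set $S^r$. Taking $j$ large gives $b_r\cdots b_1\in\nuke\subset S$.

Now cover $\lims$ by finitely many sets $U_\xi$. Let $m$ be the largest of the corresponding $k(\xi)$, and choose $\delta$ so that every ball of radius $\delta$ lies in a member of the cover.
\end{proof}

\subsection{A pseudometric on $\xmo\times G$}\label{s-metric}
Rescale $d$ so that $\delta=1$. We allow two kinds of steps from $(x,h)$ to $(y,bh)$ in $\xmo\times G$, and call $b$ the label of the step:
\begin{itemize}
\item a step of cost $d(x,y)$, if $b\in S_m(x,y)$;
\item a step of cost $1$, if $b\in S$.
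\end{itemize}
Let $\rho$ be the infimum of the total cost of a chain of steps joining two points. It is a finite pseudometric, invariant under right multiplication on the second coordinate.

\begin{lem}\label{l-proper}
We have $l(h)\le 2\rho((x,1),(y,h))+1$ for all $x,y\in\xmo$ and $h\in G$.
\end{lem}

\begin{proof}
Cut a chain of total cost $c$ into consecutive blocks, closing each block as soon as its cost reaches $1$. There are at most $c$ closed blocks, followed by a remainder. The remainder has cost less than $1$, and so does each closed block without its last step. Such a piece uses only steps of the first kind, so the product of its labels lies in $S$ by Lemma~\ref{l-local}. Hence $l(h)\le2c+1$.
\end{proof}

For $g\in G$ and $v\in\xs$ define the \emph{displacement}
\[D(g,v)=\sup_{x,y\in\xmo}\rho\big((xv,1),\,(y\,g(v),\,g|_v)\big).\]
It has the following properties:
\begin{gather}
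D(g,v)\le l(g|_v)\le 2D(g,v)+1,\label{e-length}\\
D(gh,v)\le D(g,h(v))+D(h,v),\label{e-subadd}\\
D(g,uv)\le D(g|_u,v).\label{e-section}
\end{gather}
For \eqref{e-length}, use steps of the second kind and Lemma~\ref{l-proper}. For \eqref{e-subadd}, use the triangle inequality and right invariance. In \eqref{e-section}, the left side is a supremum over fewer pairs than the right side.

\section{Conformal dimension of contracting groups}\label{s-conformal}

A metric $d_0$ on $\lims$ is \emph{visual} if $C_0^{-1}e^{-\kappa\ell}\le d_0\le C_0e^{-\kappa\ell}$ for some $C_0,\kappa>0$; it induces the topology of $\lims$. A metric $d$ inducing the same topology is \emph{quasisymmetric} to $d_0$ if, for some homeomorphism $\chi$ of $[0,\infty)$,
\[\frac{d(\xi,\xi')}{d(\xi,\zeta)}\le\chi\left(\frac{d_0(\xi,\xi')}{d_0(\xi,\zeta)}\right)\qquad\text{whenever }\zeta\ne\xi.\]
It is \emph{Ahlfors-regular of dimension $q$} if some Borel measure $\nu$ gives all balls of radius $R<\diam\lims$ mass comparable to $R^q$. The \emph{Ahlfors-regular conformal dimension} $\cdim\lims$ is the infimum of the dimensions of Ahlfors-regular metrics quasisymmetric to a visual metric.

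In this section $d$ is such a metric, of dimension $q$, rescaled as in \S\ref{s-metric}. Fix $o\in\xmo$ once and for all, and put
\[r(v)=\sup\{d(xv,\,y\,s(v))\colon x,y\in\xmo,\ s\in S\}.\]

\begin{lem}\label{l-packing}
As $n\to\infty$, the sum $\sum_{v\in\alb^n}r(v)^q$ stays bounded and $\max_{v\in\alb^n}r(v)\to0$.
\end{lem}

\begin{proof}
For $v\in\alb^n$ let $\xi_v=\pi(ov)$ and $T_v=\{\xi\colon\ell(\xi_v,\xi)\ge n\}$. All points in the definition of $r(v)$ lie in $T_v$, so $r(v)\le\diam_dT_v$. The $d_0$-diameter of $T_v$ is at most $2C_0e^{-\kappa n}$, and the second assertion follows by uniform continuity.

If $\xi\in T_v$ and $\zeta\notin T_v$, then $d_0(\xi_v,\xi)\le C_0^2\,d_0(\xi_v,\zeta)$. Hence $d(\xi_v,\xi)\le K d(\xi_v,\zeta)$, where $K=\max(1,\chi(C_0^2))$. Thus $T_v$ contains the open $d$-ball of radius $r(v)/2K$ about $\xi_v$, and $r(v)^q\le C\nu(T_v)$ with $C$ independent of $v$. Finally, if $\pi(z)\in T_v$, then an element of $S^3$ maps $z_{[n]}$ to $v$: one factor comes from the definition of $\ell$, and two from changing representatives. So each point lies in at most $|S|^3$ of the sets $T_v$, and $\sum_v r(v)^q\le C|S|^3\nu(\lims)<\infty$.
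\end{proof}

\begin{lem}\label{l-q}
We have $q\ge1$.
\end{lem}

\begin{proof}
Otherwise Lemma~\ref{l-packing} gives $n\ge m$ with $\sum_{u\in\alb^n}r(u)<1$. Joining $v\in\alb^n$ to $g(v)$ by a simple path in the Schreier graph, we get $d(ov,o\,g(v))<1$ for every $g\in G$. Write $g=s_k\cdots s_1$ with $s_i\in S$, and apply Lemma~\ref{l-local} to $x^i=o\,s_i\cdots s_1(v)$ and $b_i=s_i|_{s_{i-1}\cdots s_1(v)}$. It gives $g|_v\in S$ for all $g\in G$ and $v\in\alb^n$, so $G$ is finite, contrary to our assumption.
\end{proof}

\begin{prop}\label{p-displacement}
For every $p\ge q$ there is a bounded sequence $(\varepsilon_n)_{n\ge0}$, tending to $0$ if $p>q$, such that
\[\sum_{v\in\alb^n}D(g,v)^p\le\varepsilon_n\,l(g)^p\qquad\text{for all }g\in G.\]
\end{prop}

\begin{proof}
Let $\varepsilon_n=\max_{s\in S}\sum_{v\in\alb^n}D(s,v)^p$. Since $p\ge1$ and $G$ permutes $\alb^n$, the inequality follows from \eqref{e-subadd} and Minkowski's inequality. If $s\in S$ and $|v|\ge m$, then $s|_v\in S_m(xv,y\,s(v))$ for all $x,y$, so a single step of the first kind gives $D(s,v)\le r(v)$. Lemma~\ref{l-packing} concludes the proof.
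\end{proof}

\section{Contraction coefficients}\label{s-contraction}

Following \cite[\S4.3.5]{nek:dyn} and \cite[\S4.1]{MNZ}, for $p>0$ set
\[\eta_{p,n}=\limsup_{l(g)\to\infty}\frac{\big(\sum_{v\in\alb^n}l(g|_v)^p\big)^{1/p}}{l(g)},\qquad \eta_p=\limsup_{n\to\infty}\eta_{p,n}^{1/n},\]
and $p_c(G)=\inf\{p\colon\eta_p<1\}$. (The second upper limit is in fact a limit.) Changing the word metric changes $\eta_{p,n}$ by a bounded factor, so it does not affect $\eta_p$. Call $P(g)=\{v\in\xs\colon g|_v\notin S\}$ the \emph{portrait} of $g$. It is finite and closed under taking prefixes.

\begin{lem}\label{l-portrait}
If $\eta_{p,k}<1$ for some $k\ge1$, then $\eta_p<1$, and there is $C$ such that
\begin{equation}\label{e-portrait}
|P(g)|\le\sum_{v\in P(g)}l(g|_v)^p\le C\,l(g)^p\qquad\text{for all }g\in G.
\end{equation}
\end{lem}

\begin{proof}
Choose $\theta\in(0,1)$ and $R$ such that $\sum_{v\in\alb^k}l(g|_v)^p\le\theta^k l(g)^p$ whenever $l(g)>R$, and call such $g$ long. Only long elements have long sections. By induction, the sum of $l(g|_u)^p$ over the long sections at level $jk$ is at most $\theta^{jk}l(g)^p$.

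Choose $i_0$ such that elements that are not long have all their sections at levels $\ge i_0$ in $S$. For $n\ge i_0$ write $n=jk+i$ with $i_0\le i<i_0+k$. If $v\in P(g)\cap\alb^n$, then the section at its prefix of length $jk$ is long, and has length at least $l(g|_v)$. Hence
\[\sum_{v\in P(g)\cap\alb^n}l(g|_v)^p\le|\alb|^{i}\theta^{jk}l(g)^p\le C'\theta^nl(g)^p,\qquad C'=(|\alb|/\theta)^{i_0+k}.\]
The final bound also holds trivially for $n<i_0$. Summing over $n$ gives \eqref{e-portrait}. The other sections at level $n$ have length $1$, so $\eta_{p,n}^p\le C'\theta^n$ and $\eta_p<1$.
\end{proof}

\begin{cor}\label{c-pc}
We have $p_c(G)\le\cdim\lims$.
\end{cor}

\begin{proof}
Given $p>\cdim\lims$, choose $d$ as in Section~\ref{s-conformal} with $q<p$. By \eqref{e-length} and Proposition~\ref{p-displacement},
\[\Big(\sum_{v\in\alb^n}l(g|_v)^p\Big)^{1/p}\le2\varepsilon_n^{1/p}\,l(g)+|\alb|^{n/p}.\]
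So $\eta_{p,n}\le2\varepsilon_n^{1/p}<1$ for large $n$, and Lemma~\ref{l-portrait} gives $\eta_p<1$.
\end{proof}

\section{Random walk and Liouville property}\label{s-walk}

\subsection{Preliminaries}
Let $\mu$ be a symmetric probability measure on $G$, and let $\gbf_t=\sbf_t\cdots\sbf_1$, where the $\sbf_i$ are independent with law $\mu$. The \emph{$p$-moment} of $\mu$ is $\sum_g\mu(g)l(g)^p$. We call $\mu$ \emph{Liouville} if bounded $\mu$-harmonic functions are constant on the subgroup generated by its support. Write $H$ for Shannon entropy and $h_\mu=\lim_tH(\gbf_t)/t$. We use two classical results.

\begin{thm}[\cite{KV,der}]\label{t-criterion}
A measure $\mu$ of finite entropy is Liouville if and only if $h_\mu=0$. A countable group generated by the support of a symmetric Liouville measure is amenable.
\end{thm}

For $a,b>0$ and $u\in\mathbb R$, the inequality $\log y\le y-1$ at $y=be^u/a$ reads
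\begin{equation}\label{e-young}
au\le a\log(a/b)-a+be^u.
\end{equation}
This remains true for $a=0$ and $b\ge0$, the logarithmic term being $0$. Taking $b=1$ and summing, we get, for functions $f,\phi\ge0$ on a countable set with $f\le1$,
\begin{equation}\label{e-gibbs}
-\sum f\log f\le\sum f\phi+\sum e^{-\phi}.
\end{equation}

\subsection{An entropy inequality}
Fix $n$, and let $G$ act on $\Omega=\alb^n\times G$ by $g\cdot(v,h)=(g(v),g|_vh)$. Put $\psi(u)=\min(u,u^2)$ for $u\ge0$, and define the \emph{energy} of $\phi\colon\Omega\to[0,\infty)$ by
\[\Ecal=\sum_{g\in G}\mu(g)\sum_{v\in\alb^n}\sup_{h\in G}\psi\big(|\phi(g\cdot(v,h))-\phi(v,h)|\big).\]

\begin{prop}\label{p-entropy}
If $Z=\sum_{\omega\in\Omega} e^{-\phi(\omega)}$ and $\Ecal$ are finite, then $H(\mu)<\infty$ and $h_\mu\le3\Ecal$.
\end{prop}

\begin{proof}
Define
\[f_t(\omega)=\sum_{u\in\alb^n}\mathbb P\big(\gbf_t\cdot(u,1)=\omega\big),\qquad H_t=-\sum_\Omega f_t\log f_t,\qquad M_t=\sum_\Omega f_t\phi.\]
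Then $f_{t+1}(\omega)=\sum_g\mu(g)f_t(g^{-1}\cdot\omega)$. For each $v\in\alb^n$, the function $f_t(v,\cdot)$ is a \emph{probability} measure on $G$, namely the law of the section of $\gbf_t$ at $\gbf_t^{-1}(v)$. These sections and the permutation of $\alb^n$ determine $\gbf_t$. By subadditivity of entropy and \eqref{e-gibbs},
\begin{equation}\label{e-HM}
H(\gbf_t)\le H_t+\log(|\alb|^n!),\qquad H_t\le M_t+Z.
\end{equation}

For a function $F$ on $G\times\Omega$ write $\langle F\rangle_t=\sum_{g,\omega}\mu(g)f_t(\omega)F(g,\omega)$. Let $\Delta(g,\omega)=\phi(g\cdot\omega)-\phi(\omega)$. Since each $f_t(v,\cdot)$ has mass one, $\langle\psi(|\Delta|)\rangle_t\le\Ecal$ for all $t$. In particular $\langle|\Delta|\rangle_t<\infty$, so by induction all $M_t$ are finite, and hence so are all $H_t$ and $H(\mu)$.

Let $F=\Delta\mathbf 1_{\{|\Delta|\le1\}}$. Both $F^2$ and $|\Delta-F|$ are at most $\psi(|\Delta|)$, so
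\begin{equation}\label{e-moment}
M_{t+1}-M_t=\langle\Delta\rangle_t\le\langle F\rangle_t+\Ecal,\qquad\langle F^2\rangle_t\le\Ecal.
\end{equation}
Apply \eqref{e-young} with $a=f_t(\omega)$, $b=f_{t+1}(g\cdot\omega)$ and $u=F(g,\omega)$, and sum over $(g,\omega)$ with weights $\mu(g)>0$. Note that $b\ge\mu(g)a$. The logarithmic terms add up to $H_{t+1}-H_t$, while $a$ and $b$ each add up to $|\alb|^n$. Therefore
\[\langle F\rangle_t\le H_{t+1}-H_t+\sum_{g,\omega}\mu(g)f_{t+1}(g\cdot\omega)\big(e^{F(g,\omega)}-1\big).\]
The involution $(g,\omega)\mapsto(g^{-1},g\cdot\omega)$ preserves $\mu(g)$, by symmetry, and changes the sign of $F$. So the last sum equals $\langle e^{-F}-1\rangle_{t+1}$. As $e^{-u}-1\le-u+u^2$ for $|u|\le1$, we obtain
\[\langle F\rangle_t+\langle F\rangle_{t+1}\le H_{t+1}-H_t+\Ecal.\]
Together with \eqref{e-moment} at times $t$ and $t+1$, this gives
\[M_{t+2}-M_t\le H_{t+1}-H_t+3\Ecal.\]
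Sum over $0\le t<T$, and use $H_0=0$ and \eqref{e-HM}:
\[H_{T+1}+H_T-2Z\le M_{T+1}+M_T\le H_T+3\Ecal T+M_0+M_1.\]
Thus $H_{T+1}\le3\Ecal T+O(1)$, and $h_\mu\le3\Ecal$ by \eqref{e-HM}.
\end{proof}

The constants $Z$, $M_0$, $M_1$ depend on $n$, but they disappear from the conclusion. Set
\[E_n(g)=\sum_{v\in\alb^n}\psi(D(g,v)).\]

\begin{cor}\label{c-criterion}
If $\sum_g\mu(g)E_n(g)\to0$ as $n\to\infty$, then $\mu$ is Liouville.
\end{cor}

\begin{proof}
Let $\lambda=2\log(2|S|)>1$ and $\phi(v,h)=\lambda\,\rho((o,1),(ov,h))$. By Lemma~\ref{l-proper}, $e^{-\phi(v,h)}\le(2|S|)^{1-l(h)}$, so $Z<\infty$. By right invariance of $\rho$,
\[|\phi(g\cdot(v,h))-\phi(v,h)|\le\lambda D(g,v).\]
Since $\psi(\lambda u)\le\lambda^2\psi(u)$, we have $\Ecal\le\lambda^2\sum_g\mu(g)E_n(g)$. Proposition~\ref{p-entropy}, applied for all large $n$, gives $H(\mu)<\infty$ and $h_\mu=0$. Theorem~\ref{t-criterion} concludes the proof.
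\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{t-main}]
Let $p=\min(\beta,2)>\alpha$, and choose $d$ as in Section~\ref{s-conformal} with $q<p$. Then $1<p\le2$ by Lemma~\ref{l-q}, so $\psi(u)\le u^p$. By Proposition~\ref{p-displacement},
\[\sum_g\mu(g)E_n(g)\le\varepsilon_n\sum_g\mu(g)l(g)^p\longrightarrow0,\]
and $\mu$ is Liouville by Corollary~\ref{c-criterion}. Taking $\mu$ uniform on $S$ shows that $G$ is amenable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-ineq}]
The second inequality is Corollary~\ref{c-pc}. For the first, let $\eta_p<1$ and let $\mu$ be symmetric with finite $p$-moment. We must show that $\mu$ is Liouville. Lemma~\ref{l-portrait} applies, so \eqref{e-portrait} holds.

\emph{Case $p\ge1$.} Choose $d$ with $q<2$. Proposition~\ref{p-displacement} with exponent $2$ shows that $E_n(g)\to0$ for each $g$, and that $B=\sup_{n\ge0,\,s\in S}E_n(s)$ is finite. By \eqref{e-section} and \eqref{e-length},
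\[E_n(g)\le\sum_{a\in\alb}E_{n-1}(g|_a)\quad(n\ge1),\qquad E_0(g)\le l(g).\]
Iterate the first inequality, stopping along each branch on leaving $P(g)$ or on reaching level $n$. At most $1+|\alb||P(g)|$ branches stop outside $P(g)$, and each contributes at most $B$. So by \eqref{e-portrait},
\[E_n(g)\le B\big(1+|\alb||P(g)|\big)+\sum_{v\in P(g)}l(g|_v)\le C_1\,l(g)^p,\]
with $C_1$ independent of $n$ and $g$. Dominated convergence and Corollary~\ref{c-criterion} finish this case.

\emph{Case $p<1$.} Here, as in \cite{MNZ}, a growth argument suffices (compare \cite[Corollary 2.3]{EZ}). Encode $g$ by a word in the alphabet $S\sqcup\Sym(\alb)$, recursively: if $g\in S$, write $g$; otherwise write its permutation of $\alb$, followed by the codes of its first-level sections in a fixed order. The code determines $g$ and has length $1+|\alb||P(g)|\le C_2\,l(g)^p$. Hence $Z=\sum_ge^{-\lambda l(g)^p}$ is finite for large $\lambda$. By \eqref{e-gibbs} and subadditivity of $u\mapsto u^p$, for every $R>0$ we have
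\[H(\gbf_t)\le Z+\lambda\,\mathbb E\big[l(\gbf_t)^p\big]\le Z+\lambda(Rt)^p+\lambda t\sum_{l(g)>R}\mu(g)l(g)^p.\]
In particular $H(\mu)<\infty$. Dividing by $t$, and letting $t\to\infty$ and then $R\to\infty$, gives $h_\mu=0$.
\end{proof}

\begin{rem}
If the infimum defining $\alpha<2$ is attained, then Theorem~\ref{t-main} also holds for $\beta=\alpha$. Indeed, take $d$ with $q=\alpha$. Proposition~\ref{p-displacement} with exponents $\alpha$ and $2$ gives $E_n(g)\le C\,l(g)^\alpha$ and $E_n(g)\to0$, so Corollary~\ref{c-criterion} applies by dominated convergence.
\end{rem}

\end{document}
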